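\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\St}{\mathrm{St}}

\title[Coset posets and the Steinberg character]{A short proof that coset
posets of finite groups are not contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shareshian and Woodroofe proved that the coset poset of a finite group is never
$\ff_2$-acyclic. We give a shorter proof, valid over every field. It still uses
the Classification of Finite Simple Groups, but one computation with the
Steinberg character replaces the case analysis for groups of Lie type.
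\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the theorem with which Shareshian and Woodroofe
\cite{SW} answered a question of K.~S.~Brown \cite{Brown}. Write $\C(G)$ for the
set of cosets of the proper subgroups of a group $G$, partially ordered by
inclusion, and $\Delta\C(G)$ for its order complex.

\begin{thm}\label{thm:main}
Let $G$ be a finite group and $\ff$ a field. Then $\Delta\C(G)$ is not
$\ff$-acyclic. In particular, it is neither $\ff_2$-acyclic nor contractible.
\end{thm}

Groups, posets and complexes are finite throughout, apart from one algebraic
group in Section~\ref{sec:prelie}.

\subsection{History and motivation}

Hall \cite{Hall} showed that $s$ random elements generate $G$ with probability
\[
P_G(s)=\sum_{H\le G}\mu(H,G)[G:H]^{-s},
\]
where $\mu$ is the M\"obius function of the subgroup lattice. By an observation
of Bouc, recorded in \cite{Brown}, the reduced Euler characteristic of
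$\Delta\C(G)$ is $-P_G(-1)$. This number is nonzero for solvable groups (see
\cite{Brown}) and for many almost simple groups \cite{Patassini}. Its
nonvanishing in general is listed as open in \cite{GSW}.

Shareshian and Woodroofe \cite{SW} proved Theorem~\ref{thm:main} for $\ff=\ff_2$
by applying Smith theory to the left and right translations of cosets. Their
argument draws on generation results of Damian and Lucchini \cite{DL} and on the
classification of primitive groups of odd degree. It also needs a separate
construction for $A_7$.

The simplest earlier proof that we know is due to Guralnick, Shareshian and
Woodroofe \cite{GSW}, who obtained Theorem~\ref{thm:main} as stated here. They
show that each simple group is invariably generated by a Sylow subgroup and a
cyclic subgroup. For groups of Lie type, they compare Zsigmondy primes with the
orders of parabolic subgroups in seventeen families. They then treat separately
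$L_6(2)$, $U_4(2)$, $Sp_6(2)$, $\Omega_8^+(2)$, and $L_2(p)$ for Mersenne
primes $p$.

\subsection{A brief description of the proof}

As in \cite{SW,GSW}, a theorem of Brown reduces the problem to a poset $\C(G,N)$
attached to a minimal normal subgroup $N$. Both earlier proofs then construct an
action on this poset with no fixed point. We ask for less. To each $p$-subgroup
$P\le N$ we attach a virtual character $\Lambda_P$ of $N$. A counting argument
shows that acyclicity would make every value of $\Lambda_P$ divisible by $p$.

Suppose that $N$ is a product of groups of Lie type in characteristic $p$, and
that $P$ is a Sylow $p$-subgroup of $N$. Then the Steinberg character has
multiplicity $\pm1$ in $\Lambda_P$, and this rules out such divisibility. We
never have to find an element at which divisibility fails. So the argument
needs no order formulas or Zsigmondy primes, and it is the same for every type,
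rank and field. The alternating groups take one paragraph, and the sporadic
groups one table.

\subsection{Further comments}

\subsubsection{}
We do not remove the Classification. Like the earlier proofs, ours also uses the
known maximal subgroups of the sporadic groups, although we need only their
orders. Apart from this and Brown's theorem, the proof quotes only textbook
results.

\subsubsection{}
The use of two-sided translation comes from \cite{SW}, and
Lemma~\ref{lem:congruence} is a numerical form of the fixed point criterion in
\cite[Section 5]{GSW}. The argument for alternating groups is that of
\cite[Section 2]{GSW}. Lemma~\ref{lem:borel} is a version of a lemma of Tits (see
\cite[(1.6)]{Seitz}). M\"obius sums over parabolic subgroups were used to study
$P_G(s)$ in \cite{DL,Patassini}. What appears to be new is the use of the
Steinberg multiplicity in place of a generation theorem, along with the
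observation that follows.

\subsubsection{}
A reader willing to quote a deep generation theorem can shorten the proof
further. We show in Section~\ref{sec:two} that invariable generation of simple
groups by two \emph{arbitrary} elements, known from \cite{KLS,GM}, implies
Theorem~\ref{thm:main} in a few lines. Our main proof does not use that section.

\subsection{Contents of the paper}

Section~\ref{sec:pre} lists standard facts. Section~\ref{sec:proof} derives
Theorem~\ref{thm:main} from two lemmas, which are proved in
Sections~\ref{sec:alt} and~\ref{sec:lie}. Section~\ref{sec:two} gives the
shortcut just mentioned.

\section{Preliminaries}\label{sec:pre}

\subsection{Groups and cosets}

We write all cosets as right cosets, and put $K^g=g^{-1}Kg$. The permutation
character of $G$ on the cosets of $H$ is $1_H^G$. We use two properties of $\mu$,
both due to Hall \cite{Hall} (see also \cite[Chapter 3]{Stanley}).
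\begin{itemize}
\item[(M1)] $\mu(H,G)$ is the sum of $(-1)^\ell$ over all chains
$H=H_0<\dots<H_\ell=G$.
\item[(M2)] If $H<G$ and $\mu(H,G)\ne0$, then $H$ is an intersection of maximal
subgroups of $G$.
\end{itemize}

\subsection{Simplicial complexes}

The faces of the order complex $\Delta Q$ are the chains of the poset $Q$,
including the empty chain. A complex is \emph{$\ff$-acyclic} if its reduced
homology over $\ff$ vanishes in all degrees. Thus $\{\emptyset\}$ is not acyclic.
By universal coefficients, a complex that is acyclic over some field is
$\qq$-acyclic. By the K\"unneth formula, a join $X*Y$ is $\qq$-acyclic only if
$X$ or $Y$ is.

If an automorphism $\varphi$ of $Q$ stabilizes a chain, then it fixes each member
of the chain. So if $\Delta Q$ is $\qq$-acyclic, the Hopf trace formula gives
\begin{equation}\label{eq:hopf}
\sum_{\sigma\in\Delta Q,\ \varphi(\sigma)=\sigma}(-1)^{|\sigma|}=0 .
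\end{equation}

\subsection{Simple groups}\label{sec:prelie}

We say that a simple group is \emph{of Lie type in characteristic $p$} if it is
isomorphic to $\mathbf{L}^F/Z(\mathbf{L}^F)$, where $F$ is a Steinberg
endomorphism of a simply connected simple algebraic group $\mathbf{L}$ in
characteristic $p$. This includes $A_5\cong L_2(5)$,
$A_6\cong Sp_4(2)'\cong L_2(9)$, $G_2(2)'\cong U_3(3)$ and
${}^2G_2(3)'\cong L_2(8)$. By the Classification \cite{GLS}, the other nonabelian
simple groups are the $A_n$ with $n\ge7$, the Tits group ${}^2F_4(2)'$, and the
$26$ sporadic groups.

Let $N$ be a direct product of simple groups of Lie type in characteristic $p$.
Let $U$ be a Sylow $p$-subgroup of $N$, and put $B=N_N(U)$. The split $BN$-pairs
of the factors give one for $N$, with Borel subgroup $B$. We need three standard
consequences (see \cite[Chapters 2 and 6]{Carter} and \cite{Curtis}).
\begin{itemize}
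\item[(L1)] (Bruhat decomposition.) There is a subgroup $T$ with $B=UT$ and
$N=U\,N_N(T)\,U$.
\item[(L2)] (Parabolic subgroups.) The subgroups of $N$ that contain $B$ form a
Boolean lattice.
\item[(L3)] (Steinberg character.) There is an irreducible character $\St$ of $N$
of degree $|U|$ such that $\langle 1_B^N,\St\rangle=1$, and
$\langle 1_R^N,\St\rangle=0$ whenever $B<R\le N$.
\end{itemize}
Here $\St$ is the outer tensor product of the Steinberg characters of the
factors.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Brown's Join Theorem}

Let $N\unlhd G$. A \emph{supplement} is a subgroup $H\le G$ with $HN=G$; we allow
$H=G$. Let $\C(G,N)\subseteq\C(G)$ consist of the cosets of the proper
supplements.

\begin{thm}[{Brown \cite[Proposition 10]{Brown}}]\label{thm:join}
The complexes $\Delta\C(G)$ and $\Delta\C(G/N)*\Delta\C(G,N)$ are homotopy
equivalent.
\end{thm}

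It therefore suffices to prove the following.

\begin{thm}\label{thm:relative}
The complex $\Delta\C(G,N)$ is not $\qq$-acyclic when $N$ is a minimal normal
subgroup of $G$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:relative}]
We may take $\ff=\qq$. The trivial group has complex $\{\emptyset\}$. If $G\ne1$,
apply Theorem~\ref{thm:join} to a minimal normal subgroup $N$. Neither factor of
the join is acyclic, by induction on $|G|$ and Theorem~\ref{thm:relative}. Hence
the join is not acyclic.
\end{proof}

From now on, $N$ is a minimal normal subgroup of $G$.

\subsection{Group actions and a congruence}

If $H$ is a supplement, then right multiplication by $N$ is transitive on the
cosets of $H$ in $G$, with permutation character $1_{H\cap N}^N$. For $P\le N$,
define a virtual character of $N$ by
\[
\Lambda_P=\sum_{H\ge P,\ HN=G}\mu(H,G)\,1_{H\cap N}^N .
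\]

\begin{lem}\label{lem:congruence}
Suppose that $\Delta\C(G,N)$ is $\qq$-acyclic. If $p$ is a prime and $P\le N$ is
a $p$-group, then $p$ divides $\Lambda_P(d)$ for every $d\in N$.
\end{lem}

\begin{proof}
A chain $H_0x\subset\dots\subset H_{\ell-1}x$ in $\C(G,N)$ amounts to a coset
$H_0x$ of a supplement together with a chain of subgroups
$H_0<\dots<H_{\ell}=G$. (The empty chain corresponds to $H_0=G$.) Right
multiplication by $d$ fixes the chain exactly when it fixes $H_0x$. So
\eqref{eq:hopf} and (M1) give
\[
\sum_{Hx}\mu(H,G)=0,
\]
where the sum runs over the cosets $Hx$ of supplements such that $Hxd=Hx$.

The group $P$ permutes these cosets by left multiplication. As $gHx$ is a coset
of $gHg^{-1}$, the summand is constant on orbits. Each orbit of size greater than
one therefore contributes a multiple of $p$. A coset $Hx$ is fixed by $P$ exactly
when $P\le H$, so the remaining terms add up to $\Lambda_P(d)$.
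\end{proof}

\subsection{Minimal normal subgroups}

If $N$ is nonabelian, then it is the direct product of the $G$-conjugates of a
nonabelian simple group $L$. We record two consequences.
\begin{itemize}
\item[(N1)] An $N$-conjugate of an element of $L$ is an $L$-conjugate of that
element.
\item[(N2)] The only supplement containing $L$ is $G$.
\end{itemize}
The first holds because $N=L\times C_N(L)$. For the second, let $H\ge L$ be a
supplement. Since $G=NH$ and $L\unlhd N$, every $G$-conjugate of $L$ is an
$H$-conjugate of $L$. Hence $N\le H$, and $H=G$.

The next two lemmas are proved in Sections~\ref{sec:alt} and~\ref{sec:lie},
respectively.

\begin{lem}\label{lem:other}
Let $L$ be an alternating group $A_n$ with $n\ge7$, a sporadic group, or the Tits
group. Then there are a prime $p$, a $p$-subgroup $P\le L$ and an element
$d\in L$ such that $\langle P,d^x\rangle=L$ for all $x\in L$.
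\end{lem}

\begin{lem}\label{lem:lie}
Suppose that $N$ is a direct product of simple groups of Lie type in
characteristic $p$, and let $U$ be a Sylow $p$-subgroup of $N$. Then some value
of $\Lambda_U$ is prime to $p$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
By Lemma~\ref{lem:congruence}, it is enough to find a prime $p$ and a
$p$-subgroup $P\le N$ such that some value of $\Lambda_P$ is prime to $p$.

If $N$ is abelian, then it is a $p$-group, and we take $P=N$. The only supplement
containing $N$ is $G$, so $\Lambda_N$ is the trivial character.

If $N$ is nonabelian and $L$ is of Lie type, we apply Lemma~\ref{lem:lie}.

In the remaining case, take $P$ and $d$ in $L$ as in Lemma~\ref{lem:other}. Let
$H\ge P$ be a supplement with $1_{H\cap N}^N(d)\ne0$. Then $H$ contains an
$N$-conjugate of $d$. So $H\ge L$ by (N1), and $H=G$ by (N2). Thus
$\Lambda_P(d)=1$.
\end{proof}

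\section{Alternating and sporadic groups}\label{sec:alt}

This section proves Lemma~\ref{lem:other}.

Let $L=A_n$ with $n\ge8$. Bertrand's postulate gives a prime $p$ with
$n/2<p\le n-3$. Let $P$ be generated by a $p$-cycle. Let $d$ be an $n$-cycle if
$n$ is odd, and a product of two disjoint $(n/2)$-cycles if $n$ is even. The
$p$-cycle meets every cycle of $d^x$, so $\langle P,d^x\rangle$ is transitive.
It is also primitive: a nontrivial block system has fewer than $p$ blocks, each
of size less than $p$, so its stabilizer has order prime to $p$. By Jordan's
theorem \cite[Theorem 3.3E]{DM}, a primitive group of degree $n$ containing a
cycle of prime length at most $n-3$ contains $A_n$. Hence
$\langle P,d^x\rangle=L$.

Now let $L$ be $A_7$, the Tits group or a sporadic group, and let $r$ be the
largest prime divisor of $|L|$. Put $p=3$ if $L$ is $A_7$, $McL$, $Co_1$,
$Fi_{23}$ or $Th$, and $p=2$ otherwise. Table~\ref{tab} lists the maximal
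subgroups of $L$ of order divisible by $r$, taken from \cite{Atlas} and its
updates \cite{Wilson,DLP}. None of them contains a Sylow $p$-subgroup of $L$. So
we may take for $P$ a Sylow $p$-subgroup, and for $d$ an element of order $r$.
\qed

\begin{table}[ht]
\footnotesize
\setlength{\tabcolsep}{3.5pt}
\renewcommand{\arraystretch}{1.15}
\[
\begin{array}{lrll|lrll}
L&r&\text{subgroups}&p\text{-parts}&L&r&\text{subgroups}&p\text{-parts}\\ \hline
A_7&7&L_2(7)&3<3^2&
 Co_1&23&Co_2,\ Co_3,\ 2^{11}{:}M_{24}&3^7<3^9\\
{}^2F_4(2)'&13&L_3(3){:}2,\ L_2(25)&2^5<2^{11}&
 Co_2&23&M_{23}&2^7<2^{18}\\
M_{11}&11&L_2(11)&2^2<2^4&
 Co_3&23&M_{23}&2^7<2^{10}\\
M_{12}&11&M_{11},\ L_2(11)&2^4<2^6&
 He&17&S_4(4){:}2&2^9<2^{10}\\
M_{22}&11&L_2(11)&2^2<2^7&
 Ru&29&L_2(29)&2^2<2^{14}\\
M_{23}&23&23{:}11&1<2^7&
 O'N&31&L_2(31)&2^5<2^9\\
M_{24}&23&M_{23},\ L_2(23)&2^7<2^{10}&
 Fi_{22}&13&O_7(3),\ {}^2F_4(2)'&2^{11}<2^{17}\\
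J_1&19&19{:}6&2<2^3&
 Fi_{23}&23&2^{11}.M_{23},\ L_2(23)&3^2<3^{13}\\
J_2&7&U_3(3),\ L_3(2){:}2&2^5<2^7&
 Fi_{24}'&29&29{:}14&2<2^{21}\\
J_3&19&L_2(19)&2^2<2^7&
 HN&19&U_3(8){:}3&2^9<2^{14}\\
J_4&43&43{:}14&2<2^{21}&
 Ly&67&67{:}22&2<2^8\\
HS&11&M_{22},\ M_{11}&2^7<2^9&
 Th&31&2^5.L_5(2),\ 31{:}15&3^2<3^{10}\\
McL&11&M_{22},\ M_{11}&3^2<3^6&
 \mathbb{B}&47&47{:}23&1<2^{41}\\
Suz&13&G_2(4),\ L_3(3){:}2,\ L_2(25)&2^{12}<2^{13}&
 \mathbb{M}&71&L_2(71)&2^3<2^{46}
\end{array}
\]
\caption{Maximal subgroups of order divisible by $r$, up to isomorphism. The last
column compares the largest $p$-part of their orders with the $p$-part of $|L|$.}
\label{tab}
\end{table}

\section{Groups of Lie type}\label{sec:lie}

This section proves Lemma~\ref{lem:lie}. Let $B$, $T$ and $\St$ be as in
(L1)--(L3), and put $D=N_G(U)$. Then $D\cap N=B$, and $G=ND$ by the Frattini
argument.

\begin{lem}\label{lem:borel}
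If a maximal subgroup $M$ of $G$ is a supplement and contains $U$, then it
contains $D$.
\end{lem}

\begin{proof}
Put $K=M\cap N$ and $J=\langle U^k:k\in K\rangle$. As $J$ is generated by the
Sylow $p$-subgroups of $K$, it is normal in $M$. We have $1\ne J\le K<N$, so $J$
is not normal in $G$. Hence $M=N_G(J)$.

By (L1), each $k\in K$ can be written as $unv$ with $u,v\in U$ and $n\in N_N(T)$.
Then $n\in K$, and $U^k=(U^n)^v\le\langle U,U^n\rangle$. So $J$ is generated by
the groups $U^n$ with $n\in K\cap N_N(T)$. Each of these is normalized by
$T^n=T$. Thus $T$ normalizes $J$, and $B=UT\le M$.

The Frattini argument in $M$ gives $M=K(M\cap D)$, so $G=N(M\cap D)$.
Intersecting with $D$, we get $D=B(M\cap D)\le M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lie}]
Every subgroup containing a supplement is a supplement. So by (M2) and
Lemma~\ref{lem:borel}, only subgroups containing $D$ contribute to $\Lambda_U$:
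\[
\Lambda_U=\sum_{D\le H\le G}\mu(H,G)\,1_{H\cap N}^N .
\]
By Dedekind's law, $H\mapsto H\cap N$ and $R\mapsto RD$ are inverse isomorphisms
between the lattice of subgroups from $D$ to $G$ and the lattice of $D$-invariant
subgroups from $B$ to $N$. The latter consists of the fixed points of $D$ on the
Boolean lattice in (L2). It is therefore Boolean, with one atom for each
$D$-orbit of atoms. Hence $\mu(D,G)=\pm1$. Moreover, $H\cap N>B$ whenever $H>D$,
so (L3) gives
\[
\langle\Lambda_U,\St\rangle=\mu(D,G)=\pm1 .
\]
Multiply this equation by $|N|/\St(1)=[N:U]$. With $d$ running over
representatives of the conjugacy classes $d^N$ of $N$, we obtain
\[
\sum_d\Lambda_U(d)\,\frac{|d^N|\,\overline{\St(d)}}{\St(1)}=\pm[N:U].
\]
Since $\St$ is irreducible, each fraction on the left is an algebraic integer
\cite[Theorem 3.7]{Isaacs}. The right side is prime to $p$, so $p$ cannot divide
every $\Lambda_U(d)$.
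\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{A shortcut using two invariable generators}\label{sec:two}

Kantor, Lubotzky and Shalev \cite[Theorem 1.3]{KLS}, and independently Guralnick
and Malle \cite{GM}, proved that every nonabelian simple group $L$ has elements
$a,b$ such that $\langle a,b^x\rangle=L$ for all $x\in L$. Their proofs use the
Classification. The group $\langle a\rangle\times\langle b\rangle$ need not meet
the hypotheses of the fixed point theorems used in \cite{SW,GSW}. However, the
single element $(a,b)$ already acts without fixed points.

\begin{prop}\label{prop:two}
Let $L$ be a simple direct factor of a nonabelian minimal normal subgroup $N$ of
$G$, and let $a,b\in L$ be as above. Then the automorphism $C\mapsto a^{-1}Cb$ of
$\C(G,N)$ has no fixed point.
\end{prop}

\begin{proof}
Suppose that $a^{-1}Hxb=Hx$, where $H$ is a supplement. We may choose $x\in N$,
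and then $c=xbx^{-1}$ is an $L$-conjugate of $b$ by (N1). The equation says that
$H^a=H$ and $a^{-1}c\in H$. So both $a$ and $c$ normalize $H$, and $H\cap L$ is
normal in $\langle a,c\rangle=L$. It contains $a^{-1}c$, which is nontrivial
because $L$ is not cyclic. Hence $L\le H$, and $H=G$ by (N2).
\end{proof}

For this automorphism, only the empty chain contributes to the sum in
\eqref{eq:hopf}, so the sum is $1$. This gives a second proof of the nonabelian
case of Theorem~\ref{thm:relative}.

\end{document}
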